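\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Petrakiev's theorem in Castelnuovo theory via linear syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petrakiev's cases of the Eisenbud--Harris conjecture on curves of high genus. The main step concerns $d\ge 2r+2m+1$ points in symmetric position in $\PP^r$ that impose $2r+m$ conditions on quadrics, where $m\le\min\{5,r-2\}$. A count of linear syzygies shows that, near each point, the intersection of these quadrics is defined by $r-1$ equations. This produces a curve through the points, by one argument for all such $m$.
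\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider an integral curve $C$ spanning $\PP^n$, of degree $d$ and arithmetic genus $g$. Castelnuovo \cite{C} found the largest possible value $\pi_0(d,n)$ of $g$, and showed that for $d\ge 2n+1$ it is attained only on surfaces of degree $n-1$. Continuing work of Halphen and of Fano \cite{Fano}, Eisenbud and Harris \cite{EH} introduced smaller thresholds $\pi_\alpha(d,n)$. They conjectured that $g>\pi_\alpha(d,n)$ and $d\ge 2n+2\alpha-1$ force $C$ onto a surface of degree at most $n+\alpha-2$, and they proved this for $\alpha=1$, and for $d$ exponentially large in $n$. After partial results of Ciliberto \cite{Ci}, Petrakiev \cite{P} obtained, for $n\ge 8$, the case $\alpha=2$, as well as the cases $\alpha=3,4$ in a bounded range of degrees.

The purpose of this paper is to give a simpler proof of Petrakiev's theorem (Theorem \ref{thm_curves}).

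\bigskip

The difficulty lies in a statement about the hyperplane section of $C$. Suppose that $\Gamma\subset\PP^r$ consists of $d\ge 2r+2m+1$ points in symmetric position and imposes $2r+m$ conditions on quadrics, with $m\le r-2$. One expects $\Gamma$ to lie on a curve of degree at most $r+m-1$; see \cite{Reid}, \cite{EGH}, \cite{P}, and \cite{Ra} for infinitesimal evidence. For $m=1$ this is Castelnuovo's lemma. The case $m=2$ is due to Fano and Eisenbud--Harris, and has recently been revisited in coding theory \cite{CTZ}, \cite{LY}.

Petrakiev proved the cases $m=3$, $r\ge5$ and $m=4$, $r\ge7$. He places $\Gamma$ on a scroll and lists its possible initial ideals in degree two. He then studies projections of $\Gamma$ to $\PP^4$, $\PP^5$ and $\PP^6$ case by case, finds a curve there, and lifts it back to $\PP^r$.

\bigskip

We need none of these steps. Instead we bound the number of local equations, at a point of $\Gamma$, of the intersection of the quadrics through $\Gamma$. A count of linear syzygies shows that the quadrics containing the span of this point and $r-3$ others contribute at most two equations (Proposition \ref{prop_key}). A count of monomials shows that, if $m\le5$, the remaining quadrics contribute at most $r-3$ more (Proposition \ref{prop_local}). So there are only $r-1$ equations, and they define a curve. The resulting Theorem \ref{thm_points} also covers $m=5$ and $(m,r)=(4,6)$, which appear to be new.

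Several ingredients come from earlier work. The use of the full symmetric group, the tangent space estimate in Lemma \ref{lemma_basic}, and the idea of restricting the quadrics to spans of points of $\Gamma$ are taken from \cite{P}. The handling of $2\times2$ minors in Proposition \ref{prop_key} is modelled on the construction of the scroll in \cite{EH}. The Koszul map used there is the one behind Strassen's equations for tensor rank \cite{St}, in the form given in \cite{LO}. The passage from points to curves follows the plan of \cite{EH} and \cite{P}, and we carry out its numerical part in full. No result of \cite{P} is assumed.

\subsubsection*{Notation and conventions.}
The ground field $k$ is algebraically closed of characteristic $0$. For a closed subscheme $X$ of projective space, $h_X(l)$ is the number of conditions imposed by $X$ on forms of degree $l$, and $Bs(|\mc I_X(2)|)$ is the scheme cut out by the quadrics containing $X$. The linear span of a set $P$ is written $\langle P\rangle$.

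\section{Curves of high genus}

\subsection{Castelnuovo's method}

\begin{definition}
A finite set $\Gamma$ spanning $\PP^r$ is in \emph{symmetric position} if every permutation of $\Gamma$ is induced by an automorphism of the ground field, acting on coordinates.
\end{definition}

In \cite{P} one asks that $\Gamma$ be defined over a subfield whose Galois group acts on $\Gamma$ as the full symmetric group. Such a set satisfies our definition over any algebraically closed extension, since field automorphisms extend. By the monodromy theorem \cite[Ch.~III, \S1]{ACGH}, the section of an integral nondegenerate curve by the generic hyperplane is an example. It is defined over the function field of the dual projective space, and we view it over an algebraic closure of that field.

The words ``by symmetry'' will mean that a statement of projective geometry about $\Gamma$ remains true when its points are permuted. For instance, subsets of $\Gamma$ of equal size have equal Hilbert functions, that is, $\Gamma$ is in \emph{uniform position}.

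We use two standard inequalities from \cite[Ch.~3]{EH}. For $d$ points in uniform position,
\begin{equation}\label{eq_sub}
h_\Gamma(l+l')\ge\min\{d,\ h_\Gamma(l)+h_\Gamma(l')-1\}.
\end{equation}
If $\Gamma$ is the generic hyperplane section of an integral curve of degree $d$ and arithmetic genus $g$, then
\begin{equation}\label{eq_genus}
g\le\sum_{l\ge1}\bigl(d-h_\Gamma(l)\bigr).
\end{equation}

\subsection{The numbers $\pi_\alpha(d,n)$}

Let $0\le\alpha\le n-2$. Put $r=n-1$ and $s=r+\alpha$, and write $d-1=\lambda s+\epsilon$ with $0\le\epsilon<s$. The bound of Eisenbud and Harris is
$$\pi_\alpha(d,n)=\binom\lambda2 s+\lambda(\epsilon+\alpha)+\mu,\qquad
\mu=\max\Bigl\{0,\Bigl\lfloor\frac{\alpha-r+1+\epsilon}2\Bigr\rfloor\Bigr\}.$$
We shall use it in the form $\pi_\alpha(d,n)=\sum_{l\ge1}a_l(r,\alpha)$, where
\begin{equation}\label{eq_a}
a_l(r,\alpha)=\max\Bigl\{0,\ \alpha+d-ls-1,\ \alpha+\Bigl\lfloor\frac{d-ls}2\Bigr\rfloor\Bigr\}.
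\end{equation}
Indeed, this maximum equals its second entry for $l\le\lambda$, equals $\mu$ for $l=\lambda+1$, and is zero for larger $l$. Formula \eqref{eq_a} shows that $a_l$ is nondecreasing in $\alpha$ when $s$ is fixed, and nonincreasing in $\alpha$ when $r$ is fixed and $l\ge2$.

Part (b) of the next lemma is a variant of \cite[Lemma 3.24]{EH}.

\begin{lemma}\label{lemma_curve}
Let $D\subset\PP^r$ be an integral nondegenerate curve of degree $\delta=r+\beta$, with $h_D(2)=2r+m$ and $1\le m\le r-2$.
\begin{enumerate}
\item[(a)] We have $\beta\le m-1$, and $h_D(l)\ge 2r+m+(l-2)\delta$ for $l\ge2$.
\item[(b)] If $\beta=m-1$ and $\Gamma$ is a set of $d$ smooth points of $D$, then $d-h_\Gamma(l)\le a_l(r,\beta)$ for $l\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general hyperplane section $Y$ of $D$ consists of $\delta$ points in linearly general position in $\PP^{r-1}$. So for $l\ge2$,
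\begin{equation}\label{eq_Y}
h_D(l)-h_D(l-1)\ge h_Y(l)\ge\min\{\delta,\ 2r-1\}.
\end{equation}
The first inequality is an equality exactly when every form of degree $l$ vanishing on $Y$ lifts to one vanishing on $D$. For $l=2$ the left side is $r+m-1<2r-1$. Hence $\delta\le r+m-1$ and $h_Y(l)=\delta$ for $l\ge2$, which gives (a).

If $\beta=m-1$, all quadrics through $Y$ lift. The ideal of a spanning set of at most $2t$ points in linearly general position in $\PP^t$ is generated by quadrics \cite[Thm.~1]{GL}. This applies to $Y$, so forms of all degrees lift. Thus $h_D(l)=l\delta+1-\beta$ for $l\ge1$, and $D$ has arithmetic genus $\beta$. The line bundle $L=\mc O_D(l)(-\Gamma)$ then has $\chi(L)=h_D(l)-d$, whence
$$d-h_\Gamma(l)\le d-h_D(l)+h^0(L)=h^1(L).$$
If $h^0(L)=0$, then $h^1(L)=\beta+d-l\delta-1$. If $h^0(L)$ and $h^1(L)$ are both positive, we have Clifford's inequality $h^0(L)+h^1(L)\le\beta+1$. It holds on any integral curve, because the pairing $H^0(L)\times H^0(\omega_D\otimes L^{-1})\to H^0(\omega_D)$ has no zero divisors. Subtracting $\chi(L)$ gives $2h^1(L)\le2\beta+d-l\delta$. In all cases $h^1(L)\le a_l(r,\beta)$.
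\end{proof}

\subsection{The results for $\alpha\le4$}

The cases $\alpha=2,3,4$ of the following statement make up Petrakiev's theorem \cite[Thm.~2.16]{P}. The case $\alpha=1$ is in \cite{EH}.

\begin{theorem}\label{thm_curves}
Let $n\ge8$ and $1\le\alpha\le4$. Let $C\subset\PP^n$ be an integral nondegenerate curve of degree $d\ge2n+2\alpha-1$ and arithmetic genus $g>\pi_\alpha(d,n)$. Assume that $d\le4n+6$ if $\alpha=3$, and that $d\le3n+3$ if $\alpha=4$. Then $C$ is contained in a surface of degree at most $n+\alpha-2$.
\end{theorem}

It rests on the next theorem, which is proved in Sections \ref{sec_quadrics} and \ref{sec_main}.

\begin{theorem}\label{thm_points}
Let $1\le m\le\min\{5,r-2\}$. Let $\Gamma\subset\PP^r$ be a set of $d\ge2r+2m+1$ points in symmetric position with $h_\Gamma(2)=2r+m$. Then $\Gamma$ is contained in the smooth locus of an integral curve $D$ of degree at most $r+m-1$, and $D$ is an irreducible component of $Bs(|\mc I_\Gamma(2)|)$.
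\end{theorem}

\begin{remark}
The cases $m=3,4$ are \cite[Thm.~2.17]{P}. They are proved there for $r\ge5$ and $r\ge7$ respectively, although through a shift of index the statement reads $r\ge4$ and $r\ge6$. Theorem \ref{thm_points} includes $(m,r)=(4,6)$. The pair $(m,r)=(3,4)$ must be excluded, in agreement with the remark in \cite{P} that $m\le r-2$ is necessary. Indeed, four generic quadrics in $\PP^4$ meet in $16$ points with $h_\Gamma(2)=11$, and by B\'ezout's theorem a curve of degree at most $6$ contains at most $12$ of them.
\end{remark}

\begin{proof}[Deduction of Theorem \ref{thm_curves} from Theorem \ref{thm_points}]
Keep the notation $r=n-1$ and $s=r+\alpha$. We seek a surface of degree less than $s$. The hypothesis $d\ge 2s+1$ says that $\lambda\ge2$.

We may assume that $C$ is linearly normal. To see this, embed $C$ in $\PP^{n+c}$ by the complete system $|\mc O_C(1)|$. If $c\ge\alpha$, then \eqref{eq_sub} and \eqref{eq_genus} give $g\le\sum_l\max\{0,d-ls-1\}\le\pi_\alpha(d,n)$, which is false. So $c<\alpha$. Replacing $(n,\alpha)$ by $(n+c,\alpha-c)$ fixes $s$, and by \eqref{eq_a} it preserves the hypotheses. An integral surface of degree less than $s$ through the new curve projects to a variety of degree less than $s$ through $C$. That variety is a surface because $s<d$.

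Let $\Gamma=C\cap H$ be the generic hyperplane section. Linear normality lets us lift the quadrics through $\Gamma$, so $Bs(|\mc I_\Gamma(2)|)=Bs(|\mc I_C(2)|)\cap H$. Suppose that a curve $D\supset\Gamma$ is an irreducible component of this scheme. By Bertini's theorem, $D$ is the section by $H$ of a two-dimensional component of $Bs(|\mc I_C(2)|)$. This surface has the same degree as $D$. It contains $C$, since the points of $\Gamma$ are generic points of $C$.

We may therefore assume that every such $D$ has degree at least $s$. Put
$$w_l=d-h_\Gamma(l),\qquad a_l=a_l(r,\alpha),\qquad h_\Gamma(2)=2r+m.$$
We will show that $\sum w_l\le\sum a_l$, contradicting \eqref{eq_genus}. By \eqref{eq_sub} we have $m\ge1$, and Theorem \ref{thm_points} rules out $m\le\alpha$. Hence
$$m\ge\alpha+1,\qquad w_1=a_1,\qquad w_2=a_2-(m-\alpha-1)\le a_2.$$
Moreover, \eqref{eq_sub} and \eqref{eq_a} give
\begin{equation}\label{eq_compare}
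\begin{aligned}
w_l&\le\max\{0,\ d-lr-1-\lfloor l/2\rfloor(m-1)\},\\
a_l&\ge\max\{0,\ d-lr-1-(l-1)\alpha\}.
\end{aligned}
\end{equation}

{\it Case I: $d\le3r+\alpha+2$.} By \eqref{eq_compare}, $w_l=0$ for $l\ge4$. Also $w_3=0$ unless $d=3r+\alpha+2$, and then $w_3\le1\le a_3$ by \eqref{eq_a}. This case covers $\alpha=4$. From now on, $\alpha\le3$ and $d\ge3r+\alpha+3$.

\smallskip
{\it Case II: $m\ge\alpha+3$.} If $\alpha\le2$, then $m-1\ge2\alpha$, and \eqref{eq_compare} gives $w_l\le a_l$ for all $l$. If $\alpha=3$, then $w_2\le a_2-2$ and $w_3\le a_3+1$, while $w_l=0$ for $l\ge4$ because $d\le4r+10$.

\smallskip
{\it Case III: $m\le\alpha+2$.} Now $m\le5\le r-2$ and $d\ge2r+2m+1$. Theorem \ref{thm_points} gives a curve $D$ of degree $r+\beta$ with $\alpha\le\beta\le m-1$ and $h_D(2)=2r+m$. If $\beta=m-1$, Lemma \ref{lemma_curve}(b) gives $w_l\le a_l(r,\beta)\le a_l$ for $l\ge2$.

Otherwise $\beta=\alpha$ and $m=\alpha+2$. For $2\le l\le\lambda$ we have $ls<d$, so B\'ezout's theorem and Lemma \ref{lemma_curve}(a) give $h_\Gamma(l)=h_D(l)\ge ls-\alpha+2$. That is, $w_l\le a_l-1$. Put $x=d-(\lambda+1)s\le0$. Using \eqref{eq_sub}, and then $\alpha\le3$ and $x\le\lfloor x/2\rfloor$, we get
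$$w_{\lambda+1}\le\max\{0,\ w_\lambda-r\}\le\max\{0,\ 2\alpha-2+x\}\le a_{\lambda+1}+1.$$
In particular $w_{\lambda+1}\le4<r$, so $w_l=0$ for $l\ge\lambda+2$. Since $\lambda\ge2$, we again have $\sum w_l\le\sum a_l$.
\end{proof}

\section{Quadrics through points in symmetric position}\label{sec_quadrics}

In this section $\Gamma\subset\PP^r$ is a set of $d\ge2r+2m+1$ points in symmetric position, with $h_\Gamma(2)=2r+m$ and $1\le m\le r-2$. We do not yet assume $m\le5$.

\subsection{The setting}

Let $S=k[x_0,\dots,x_r]$, let $I\subset S$ be the ideal generated by the quadrics through $\Gamma$, and let $R=S/I$. Thus $\dim R_2=2r+m$, and $I$ defines $B=Bs(|\mc I_\Gamma(2)|)$. Uniform position has the following consequences.
\begin{enumerate}
\item[(U1)] Any $r+1$ points of $\Gamma$ are linearly independent. Since $d>2r$, no product of two nonzero linear forms lies in $I$.
\item[(U2)] Any $2r+m$ points of $\Gamma$ impose independent conditions on quadrics, and every quadric through them lies in $I$.
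\end{enumerate}
For $P\subset\Gamma$, let $K_P\subset I_2$ be the subspace of quadrics that vanish on $\langle P\rangle$.

Fix a vector representing each point $p\in\Gamma$, so that forms can be evaluated at $p$. Let $\mc I_p$ be the ideal of $B$ in the local ring $(\mc O_{\PP^r,p},\mathfrak m_p)$, and put
$$N_p=\mc I_p/\mathfrak m_p\mc I_p.$$
By Nakayama's lemma, $\dim N_p$ is the least number of local equations of $B$ at $p$. For a form $F\in I$, let $[F]_p\in N_p$ be the class of $F/z^{\deg F}$, where $z$ is any linear form with $z(p)=1$. For every form $G$,
\begin{equation}\label{eq_class}
[GF]_p=G(p)\,[F]_p.
\end{equation}
The map $I_2\to N_p$ is surjective. Since $\mathfrak m_p\mc I_p\subset\mathfrak m_p^2$, a quadric whose class is zero is singular at $p$.

\begin{lemma}\label{lemma_basic}\
\begin{enumerate}
\item[(a)] If $|P|=r-1$, then $\dim K_P\ge r-m$.
\item[(b)] At each $p\in\Gamma$, there are $r-1$ quadrics in $I$ with independent differentials. Consequently $\dim N_p\le r$.
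\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quadrics vanishing on $\langle P\rangle$ form a space of dimension $2r+1$. They already vanish on $P$, so $\Gamma$ imposes at most $(2r+m)-(r-1)$ conditions on them.

(b) Let $T\subset S_1$ be the space of differentials at $p$ of members of $I_2$. Take any $P\ni p$ with $|P|=r-1$. A quadric singular at all points of $P$ is a form in two variables, hence reducible. By (a) and (U1), some member of $K_P$ is therefore smooth at a point of $P$. By symmetry, some member is smooth at $p$. Its differential is a nonzero element of $T$ vanishing on $P$.

If $\dim T\le r-2$, then, as $\Gamma$ spans $\PP^r$, we could choose the $r-2$ points of $P\setminus\{p\}$ so that no nonzero element of $T$ vanishes at all of them. Hence $\dim T\ge r-1$. The quotient of $\mc O_{\PP^r,p}$ by $r-1$ equations with independent differentials is a discrete valuation ring, so $\mc I_p$ needs at most one more generator.
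\end{proof}

\subsection{Counting linear syzygies}

The following proposition is the core of the proof.

\begin{prop}\label{prop_key}
Let $e\in\{2,3\}$, let $P\subset\Gamma$ have $r+1-e$ points, and let $p\in P$. Then the image $[K_P]_p$ of $K_P$ in $N_p$ has dimension at most $e-1$.
\end{prop}

\begin{proof}
By symmetry, $\rho=\dim[K_P]_p$ does not depend on $p\in P$. Let $U\subset S_1$ be the space of linear forms vanishing on $P$, with basis $u_1,\dots,u_e$. Consider the Koszul complex
$$\textstyle\bigwedge^2U\otimes S_1\xrightarrow{\ \partial\ }U\otimes R_2\longrightarrow R_3,\qquad
\partial\bigl((u_i\wedge u_j)\otimes \ell\bigr)=u_i\otimes u_j\ell-u_j\otimes u_i\ell,$$
and let $Z$ be the kernel of the second map.

\smallskip
{\it Step 1.} We claim that
\begin{equation}\label{eq_count}
(r+1-e)\rho+\rk\partial\ \le\ \dim Z\ \le\ e(2r+m)-(r+2m+e).
\end{equation}

For the upper bound, choose a set $X\subset\Gamma\setminus P$ of $r+2m+e$ points, as we may since $d\ge2r+2m+1$. Let $q\in X$. By (U1), the hyperplane through $P$ and $e-1$ other points of $X$ misses $q$. By (U2), some quadric contains the remaining $r+2m$ points of $X\setminus\{q\}$ and misses $q$, because $r+2m<2r+m$. Their product is an element of $UR_2$ that vanishes at all points of $X$ except $q$. Hence $\dim UR_2\ge|X|$, which is the upper bound.

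For the lower bound, define
$$\theta\colon Z\to\bigoplus_{p\in P}N_p,\qquad \sum u_i\otimes Q_i\longmapsto\Bigl(\bigl[\textstyle\sum u_iQ_i\bigr]_p\Bigr)_{p\in P}.$$
Since the $u_i$ vanish on $P$, \eqref{eq_class} shows that this does not depend on the representatives $Q_i\in S_2$. Clearly $\theta\circ\partial=0$. Now let $Q=\sum u_i\ell_i\in K_P$, and let $z$ be a linear form equal to $1$ at $p$ and $0$ at the other points of $P$. Then $\sum u_i\otimes z\ell_i$ lies in $Z$, and its image has component $[Q]_p$ at $p$ and $0$ elsewhere. So $\rk\theta\ge|P|\rho$, and \eqref{eq_count} follows.

\smallskip
{\it Step 2.} Let $e=2$. By (U1), $\partial$ is injective, so it has rank $r+1$. Then \eqref{eq_count} reads $(r-1)\rho\le2r-3$, and hence $\rho\le1$.

\smallskip
{\it Step 3.} Let $e=3$, and suppose that $\rho\ge3$. Write $u=(u_1,u_2,u_3)$. The kernel of $\partial$ is the space $M$ of triples $v=(v_1,v_2,v_3)$ of linear forms such that the $2\times2$ minors of
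$$\begin{pmatrix}u_1&u_2&u_3\\ v_1&v_2&v_3\end{pmatrix}$$
lie in $I$. Substituting $\rk\partial=3(r+1)-\dim M$ in \eqref{eq_count} gives
$$\dim M\ge r-m.$$
For $v\in M$ and $q\in\Gamma\setminus P$, the vector $v(q)\in k^3$ is a multiple of $u(q)\ne0$. We will find $v\in M$ that is nonzero at no more than $m$ points of $P$, but at one of them at least.

First, for $p\in P$, the equation $v(p)=0$ is at most one linear condition on $M$. Otherwise there are $v,v'\in M$ with $v(p)$ and $v'(p)$ independent, and we can choose $q\in\Gamma\setminus P$ such that $u(q),v(p),v'(p)$ is a basis of $k^3$. The quadrics
$$\det\bigl(u(q),u,v\bigr),\qquad\det\bigl(u(q),u,v'\bigr)$$
are combinations of minors and vanish on $\langle P\cup\{q\}\rangle$, so they lie in $K_{P\cup\{q\}}$. Their differentials at $p$ are the independent linear forms $\det(u(q),u,v(p))$ and $\det(u(q),u,v'(p))$. This contradicts Step 2.

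Imposing $v(p)=0$ at $r-m-2$ of the $r-2$ points of $P$ therefore leaves a subspace of $M$ of dimension at least $2$. Choose $v$ in it that is not a scalar multiple of $u$. If $v$ vanished on all of $P$, we would have $v=Au$ for a constant matrix $A$. All the vectors $u(q)$ with $q\in\Gamma\setminus P$ would be eigenvectors of $A$. There are at least four of them and any three are independent, so $A$ would be scalar, which is not the case. Thus $v$ is as required; say $v_1(p)\ne0$, where $p\in P$.

\smallskip
{\it Step 4.} Take any $Q=\sum u_i\ell_i\in K_P$, and put $Q'=\sum v_i\ell_i$. At a point of $\Gamma\setminus P$, the value of $Q'$ is a multiple of the value of $Q$, so it is zero. Also $Q'$ vanishes at all but at most $m$ points of $P$. As $d-m\ge2r+m$, (U2) gives $Q'\in I$. Now take classes at $p$ in the identity
$$v_1Q-u_1Q'=\ell_2(u_2v_1-u_1v_2)+\ell_3(u_3v_1-u_1v_3).$$
Since $u_1(p)=0$ and $v_1(p)\ne0$, \eqref{eq_class} shows that $[Q]_p$ is a combination of the classes of the two minors on the right. These minors do not depend on $Q$. So $\rho\le2$, a contradiction.
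\end{proof}

\section{The main result}\label{sec_main}

We now prove Theorem \ref{thm_points}. Keep the notation of Section \ref{sec_quadrics}, and assume $m\le5$.

\subsection{The local equations}

\begin{prop}\label{prop_local}
For each $p\in\Gamma$ we have $\dim N_p=r-1$, and $B$ is smooth of dimension $1$ at $p$.
\end{prop}

\begin{proof}
Choose coordinates whose vertices $p_0=p,p_1,\dots,p_r$ belong to $\Gamma$. Let $P=\{p_0,\dots,p_{r-3}\}$, so that $\langle P\rangle=\{x_{r-2}=x_{r-1}=x_r=0\}$, and let $J$ be the kernel of $I_2\to N_p$. No square $x_i^2$ occurs in a member of $I_2$. The members of $J$ are singular at $p$, so they do not involve $x_0$.

We claim that each monomial $x_ix_j$ with $1\le i<j\le r-3$ is the restriction to $\langle P\rangle$ of a member of $J$. We may assume $r\ge5$, as otherwise there are no such monomials. By Lemma \ref{lemma_basic}(b),
$$\dim S_2/J=\dim R_2+\dim N_p\le3r+m\le3r+5.$$
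So the $3r+6$ monomials
\begin{gather*}
x_0x_i\quad(0\le i\le r),\qquad x_i^2\quad(1\le i\le r),\\
x_ix_r\quad(1\le i\le r-1),\qquad x_ix_j\quad(r-4\le i<j\le r-1)
\end{gather*}
are dependent modulo $J$. Those in the first row cannot occur in a relation. Hence $J$ contains a nonzero quadric
$$x_r\ell+\sum_{r-4\le i<j\le r-1}c_{ij}x_ix_j,\qquad \ell\in S_1.$$
By (U1), some $c_{ij}$ is nonzero. After renumbering $p_{r-4},\dots,p_{r-1}$ and scaling, we may assume $c_{r-4,r-3}=1$. The quadric then restricts to $x_{r-4}x_{r-3}$ on $\langle P\rangle$. Permuting $p_1,\dots,p_{r-3}$, we obtain the claim by symmetry.

By the claim, $J+K_P$ contains every member of $I_2$ in which the $r-3$ monomials $x_0x_1,\dots,x_0x_{r-3}$ do not occur. Together with Proposition \ref{prop_key}, this gives
$$\dim N_p\le(r-3)+\dim[K_P]_p\le r-1.$$
The $r-1$ quadrics of Lemma \ref{lemma_basic}(b) therefore give a basis of $N_p$, and so generate $\mc I_p$. As their differentials are independent, they define a smooth curve near $p$.
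\end{proof}

\subsection{Irreducibility and degree}

\begin{proof}[Proof of Theorem \ref{thm_points}]
By Proposition \ref{prop_local}, each $q\in\Gamma$ lies on a unique irreducible component $D_q$ of $B$, and $D_q$ is a curve, smooth at $q$. By symmetry, the curves $D_q$ are either all equal or pairwise distinct. Suppose that they are distinct.

Fix $P\subset\Gamma$ with $|P|=r-1$, and let $q\in\Gamma\setminus P$. The curve $D_q$ does not lie in the hyperplane $\langle P\cup\{q\}\rangle$. Otherwise, by symmetry, it would lie in every hyperplane spanned by $q$ and $r-1$ other points of $\Gamma$, and these hyperplanes have only $q$ in common. So projection from $\langle P\rangle$ to $\PP^1$ is nonconstant on $D_q$. A general hyperplane $H\supset P$ therefore meets $D_q$ in a point that lies neither on $\langle P\rangle$ nor on another component of $B$. As $q$ varies, we obtain $d-r+1$ distinct isolated points of $B\cap H$ outside $\langle P\rangle$.

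Let $y=0$ be the equation of $\langle P\rangle$ in $H$. Each member of $K_P$ restricts on $H$ to $y$ times a linear form, and restriction is injective by (U1). By Lemma \ref{lemma_basic}(a), our points satisfy $r-m$ independent linear equations in $H$. They are thus isolated points of an intersection of quadrics in a $\PP^{m-1}$. Such an intersection has at most $2^{m-1}$ isolated points: by B\'ezout's theorem, cutting a closed set with a quadric never increases the sum of $2^{\dim W}\deg W$ over its components $W$. But
$$d-r+1\ge r+2m+2\ge3m+4>2^{m-1}\qquad\text{for }m\le5,$$
a contradiction.

Hence all the $D_q$ are one integral curve $D$, which contains $\Gamma$ in its smooth locus. From $\Gamma\subset D\subset B$ we get $h_D(2)=2r+m$, and Lemma \ref{lemma_curve}(a) gives $\deg D\le r+m-1$.
\end{proof}

\end{document}
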